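# Integer Instances of the Number Partitioning Problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how large a positive integer instance of the number partitioning problem must be for $P\simeq\alpha N$ prescribed random partitions to be perfect. For real entries, Ferreira and Fontanari found that such instances exist up to a capacity $\alpha_c$. We prove that, for every $\alpha<\alpha_c$, the smallest mean of an integer instance is $(\rho_c+o(1))N^{P/[2(N-P)]}$, where the constant $\rho_c$ is explicit and diverges at $\alpha_c$. We also find the entropy of the integer instances above this threshold. As a consequence, instances of mean at most $N^\kappa$ have capacity $\min\{\alpha_c,2\kappa/(1+2\kappa)\}$, and on the second branch we obtain the exact correction of order $1/\ln N$. The proofs make no use of the replica method.

## I. Introduction

The statistical mechanics of the number partitioning problem (NPP) depends strongly on the precision of the numbers to be partitioned. A random instance made of small integers has many perfect partitions, one made of large integers has none, and a sharp transition separates the two regimes [1,2]. In those studies the instance is quenched and the partition is the variable.

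Ferreira and Fontanari [3] exchanged these roles, following Gardner's analysis of neural networks [4]. They fixed a set of random partitions and studied the instances that make all of them perfect. Their instances are real, so the size of the entries is only a choice of units. Here we solve the problem for integer instances, where the size is the decisive parameter. The corresponding step for neural networks leads from continuous to discrete couplings, for which Krauth and Mézard located the capacity at the point where the entropy vanishes [5]. We prove that a criterion of this kind is exact for the NPP.

The model is the following. The partitions are the rows of a $P\times N$ matrix $S$ with independent entries $\pm1$ of mean $\bar m=m/\sqrt N$. The unbalance $m\ge0$ is fixed, and $P/N\to\alpha>0$. An instance $a$ makes all the partitions perfect when $Sa=0$. Let $z$ be a standard Gaussian variable. The replica calculation of Ref. [3] predicts that positive real solutions exist up to

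$$\alpha_c=\Pr(z>\Delta),\qquad\text{where }\ \Delta=m^2\,\mathbb E(z-\Delta)_+ .\tag{1}$$

Note that $\alpha_c\le1/2$.

The real problem is by now well understood. For $m=0$ the value $1/2$ follows from Wendel's formula [6], extended to signs by Füredi [7] and sharpened by Tikhomirov [8]. Thresholds of this type are universal [9], and the two phases have been studied further with replicas [10].

Less is known about integer solutions. Siegel's lemma, in the form of Bombieri and Vaaler [11], gives a nonzero solution with entries at most

$$L=N^{P/[2(N-P)]}$$

in absolute value, but it does not control their signs. Upper bounds on the successive minima of random kernel lattices are given in Ref. [12]. The Fourier methods of Refs. [13,14] produce exact solutions when the unknowns greatly outnumber the equations. Altschuler, Ascoli and Perkins [15] recently obtained sharp thresholds for a family of random integer programs in which the first-moment prediction is correct. In our problem the threshold is set by a quenched entropy. We know of no earlier determination of it, even a heuristic one.

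To state the result, let

$$\Psi(\zeta)=\ln\int_0^\infty e^{\zeta y-y^2/2}\,dy ,$$

and let $h(\zeta)$ be the differential entropy of the density $e^{\zeta y-y^2/2-\Psi(\zeta)}$ on $y>0$. Put $\zeta=\mu+\beta z$ and $M=\mathbb E\Psi'(\zeta)$, where $\mu$ and $\beta>0$ solve

$$\mathbb E\Psi''(\zeta)=\alpha,\qquad \mathbb E\Psi'(\zeta)^2+m^2M^2=\alpha\beta^2 .\tag{2}$$

These are the saddle-point equations of Ref. [3], whose variables $\tau,\theta,\eta$ are our $-\mu/\sqrt2,\ \beta^2/2,\ M^2$. Define

$$s=\mathbb Eh(\zeta)-(1-\alpha)\ln M-\frac\alpha2\ln(2\pi\alpha),\qquad \rho_c=\exp\Big(-\frac{s+\alpha\ln2}{1-\alpha}\Big).\tag{3}$$

Finally, let $\mathcal N(R)$ be the number of $a\in\{1,2,\dots\}^N$ with $Sa=0$ and $\sum_ja_j\le RN$. We write "whp" for "with probability tending to one".

**Theorem.** *Let $\alpha<\alpha_c$. Then Eqs. (2) have a solution, and $\rho_c$ does not depend on the solution chosen. If $\rho<\rho_c$, then $\mathcal N(\rho L)=0$ whp. If $\rho>\rho_c$, then*

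$$\frac1N\ln\mathcal N(\rho L)\to(1-\alpha)\ln\frac{\rho}{\rho_c}\quad\text{in probability.}\tag{4}$$

*Moreover $\rho_c\to\infty$ as $\alpha\uparrow\alpha_c$. For $\alpha>\alpha_c$ there is whp no nonzero real solution $a\ge0$.*

In Sec. II we show that $s$ is the entropy of the real instances, and that their volume is stable under small perturbations. Section III contains the main argument, which shows that this volume counts the integer instances all the way down to zero entropy. In Sec. IV we deduce the capacity at finite precision.

Throughout, $|\cdot|$ is the Euclidean norm, $B$ is the unit ball, $\mathbf 1$ is the all-ones vector, and $\varphi_v$ is the centered Gaussian density with variance $v$ per coordinate. Positive constants $c,C$ may change from line to line. We write $X\preceq Y$ if $X\le e^{N^{1-c}}Y$ for some $c>0$. The arguments for $\alpha<\alpha_c$ remain valid when $\bar m=(m+o(1))/\sqrt N$.

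## II. Entropy of real instances

Let $A=S/\sqrt N$ and $\Sigma=\{x\ge0:\sum_jx_j\le N\}$, and define

$$g(y)=\int_\Sigma\delta(Ax-y)\,dx .$$

This is the volume of the section $\Sigma\cap\{Ax=y\}$ divided by $\sqrt{\det AA^T}$. It is log-concave in $y$ by the Brunn–Minkowski inequality. Our aim is to show that $N^{-1}\ln g(0)\to s$.

Deriving replica symmetry from log-concavity goes back to Shcherbina and Tirozzi [16]; see also Refs. [17,18]. We use that idea in the Hamilton–Jacobi formulation described in Ref. [19]. We give the details because the constraints here are exact and the disorder is discrete.

### A. Saddle-point equations

The function $\Psi''$ increases strictly from $0$ to $1$ [20], and $\Psi'(\zeta)-\zeta_+$ is positive and bounded. The first of Eqs. (2) therefore defines a continuous function $\mu(\beta)$. As $\beta\to\infty$ we have $\mu/\beta\to-\Delta'$, where $\Pr(z>\Delta')=\alpha$.

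Put $e(x)=\mathbb E(z-x)_+$, so that $\mathbb E(z-x)_+^2=\Pr(z>x)-xe(x)$. The quantity $\alpha\beta^2-\mathbb E\Psi'^2-m^2M^2$ is negative at $\beta=0$. Divided by $\beta^2$, it tends to $e(\Delta')[\Delta'-m^2e(\Delta')]$, which is positive when $\alpha<\alpha_c$. Hence a solution exists.

Conversely, for any solution, Gaussian integration by parts and the Cauchy–Schwarz inequality give

$$\alpha\beta=\mathbb E[z\Psi']<\mathbb E[(z-\Delta)_+\Psi']+\Delta M\le\sqrt{\alpha_c}\,\sqrt\alpha\,\beta .$$

So there is no solution at $\alpha_c$, and consequently $\beta\to\infty$ as $\alpha\uparrow\alpha_c$. Then $M\ge\mathbb E\zeta_+\to\infty$, while $h\le\frac12\ln(2\pi e)$. This proves that $\rho_c\to\infty$.

### B. Random matrix estimates

We use two standard facts about matrices with independent, identically distributed, centered entries.

- If the entries are subgaussian with unit variance, an $n_1\times n_2$ matrix with $n_2\le(1-c)n_1$ has all its singular values of order $\sqrt{n_1}$, except with probability $e^{-c'n_1}$ [21].
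- The expected operator norm is at most a constant times the sum of the expected largest row norm and the expected largest column norm [22].

Subtracting the columns, or the rows, in pairs removes the bias of $S$. Since $\alpha<1/2$, there are more pairs of columns than there are rows. A union bound thus gives a constant $\delta>0$ such that whp

$$\|A\|\le C,\qquad |A_{J^c}^T\theta|\ge c|\theta|\quad\text{for all }\theta\text{ and all }|J|\le2\delta N.\tag{5}$$

Here $A_{J^c}$ is $A$ with the columns in $J$ deleted. In the same way, $|Ax|\ge c|x|$ for all $x$ with at most $\delta N$ nonzero entries. Separating the $\delta N$ largest entries of an arbitrary $x$ then yields Kashin's inequality

$$|x|\le C\big(\|x\|_1/\sqrt N+|Ax|\big).\tag{6}$$

This inequality holds for every $\alpha\in(0,1)$.

We can now settle the case $\alpha>\alpha_c$, where we may assume $\alpha<1$. Obtain $S$ from an unbiased matrix $S_0$ by turning each $-1$ into $+1$ with probability $\bar m$. Then $\|S-S_0-\bar m\mathbf 1\mathbf 1^T\|=o(\sqrt N)$ whp. After its rows are multiplied by independent signs, $(S_0,\mathbf 1)$ becomes an unbiased sign matrix $\Pi$. By (6), a solution would give a point $t$ with $|\Pi t|=o(\sqrt N)$ in the convex set

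$$E=\Big\{t=\big(x,\bar m\textstyle\sum_j x_j\big):\ x\ge0,\ |t|\le1,\ \sum_j x_j\ge c\sqrt N\Big\}.$$

Oymak and Tropp [9, Theorem II] show that, for a compact convex subset $E$ of the unit ball and a standard Gaussian vector $\xi$, whp

$$\min_E|\Pi t|\ge\mathbb E\min_E\big(\sqrt P\,|t|-\xi\cdot t\big)-o(\sqrt N).$$

On our set, $|t|\ge c$ and $\xi\cdot t\le W|t|$, where $W^2=\sum_j(\xi_j-\Delta)_+^2+(\xi_0+\Delta/\bar m)^2$. The last term is omitted if $m=0$. Since $W^2/N\to\alpha_c$ in mean, the lower bound is of order $\sqrt N$, and no solution exists. From now on $\alpha<\alpha_c$.

### C. Interpolation

Let $G$ have independent Gaussian entries of variance $1/N$, and let $\mathbf z,\mathbf z'$ be independent standard Gaussian vectors. For $t\in[0,1]$ and $p=(q,v,r,\eta,\lambda)$ with $q,v,r,\eta>0$, define

$$Z=\int_{x\ge0}e^{(\sqrt r\,\mathbf z-\lambda\mathbf 1)\cdot x-\eta|x|^2/2}\,\varphi_v(u)\,dx,\qquad u=\sqrt t\,Gx+\sqrt q\,\mathbf z',\tag{7}$$

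and $f_N(t,p)=N^{-1}\mathbb E\ln Z$. Brackets denote Gibbs averages. All bounds in this subsection are locally uniform in $p$.

The Gibbs measure is $\eta$-strongly log-concave. Comparison with $x=0$ shows that its mode satisfies $|x^*|\le C(\sqrt N+|\mathbf z|+|\mathbf z'|)$. Also $\langle|x-x^*|^2\rangle\le N/\eta$. By log-concavity, $|x|/\sqrt N$ and $|u|/\sqrt N$ then have bounded moments of all orders.

The Brascamp–Lieb inequality [23] gives

$$|\mathrm{Cov}(X,Y)|\le\eta^{-1}\langle|\nabla X|^2\rangle^{1/2}\langle|\nabla Y|^2\rangle^{1/2}.$$

We draw two consequences from it.

First, the derivatives of the logarithm of the integrand in $\sqrt q,v,\sqrt r,\eta,\lambda$ have $x$-gradients of order $\sqrt N$. Hence the second derivatives of $f_N$ in $p$ are bounded uniformly in $N$.

Second, consider the overlaps $R_{11}=|x^1|^2/N$ and $R_{12}=x^1\cdot x^2/N$ of independent samples. Their gradients have order $N^{-1/2}$, so their thermal variances are $O(1/N)$. The derivative of $\langle R_{ab}\rangle$ along a unit direction in $(\sqrt NG,\mathbf z,\mathbf z')$ is a covariance of order $N^{-1/2}$. By the Gaussian Poincaré inequality, the disorder variances are $O(1/N)$ as well.

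Put $T_{11}=|u^1|^2/(Nv^2)-P/(Nv)$ and $T_{12}=u^1\cdot u^2/(Nv^2)$. Gaussian integration by parts gives

$$2\partial_tf_N=\mathbb E\langle R_{11}T_{11}-R_{12}T_{12}\rangle,\qquad 2\partial_vf_N=\mathbb E\langle T_{11}\rangle,\qquad 2\partial_qf_N=\mathbb E\langle T_{11}-T_{12}\rangle,$$

$$2\partial_rf_N=\mathbb E\langle R_{11}-R_{12}\rangle,\qquad 2\partial_\eta f_N=-\mathbb E\langle R_{11}\rangle .$$

The overlaps concentrate, so the first average factorizes. Every subsequence therefore has a further subsequence along which $f_N$ and $\nabla_pf_N$ converge, and the limit satisfies

$$\partial_tf=H(\nabla_pf),\qquad H=2f_rf_v-2(f_\eta+f_r)f_q ,\tag{8}$$

$$f(0,p)=\mathbb E\ln\int_0^\infty e^{(\sqrt rz-\lambda)x-\eta x^2/2}dx-\frac\alpha2\ln(2\pi v)-\frac{\alpha q}{2v}.$$

The gradient $U=\nabla_pf$ is locally Lipschitz in $p$, and hence by (8) also in $t$.

Take any solution of (2) and set

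$$q_*=\frac{\mathbb E\Psi'^2}{M^2},\quad v_*=\frac\alpha{M^2},\quad r_*=\beta^2M^2,\quad\eta_*=M^2,\quad\lambda_*=-\mu M,$$

$$p(t)=(m^2,0,0,0,\lambda_*)+(1-t)(q_*,v_*,r_*,\eta_*,0).$$

Direct differentiation of $f(0,p)$, together with (2), gives

$$U_*:=U(0,p(0))=\tfrac12(-\eta_*,\ r_*-\eta_*,\ v_*,\ -q_*-v_*,\ -2),\qquad\dot p=-\nabla H(U_*).$$

Along almost every line parallel to $p(t)$, Eq. (8) gives $\dot U=[\nabla H(U)-\nabla H(U_*)]\cdot\nabla_pU$. Thus $|\dot U|\le C|U-U_*|$. Gronwall's inequality and continuity imply $U(t,p(t))=U_*$ for all $t<1$.

Since $H$ is quadratic, $f(t,p(t))=f(0,p(0))-tH(U_*)$. We substitute $h=\Psi-\zeta\Psi'+\frac12(\Psi''+\Psi'^2)$ and $\mathbb E[\zeta\Psi']=\mu M+\alpha\beta^2$, and find

$$f(1-\epsilon,p(1-\epsilon))=s-\lambda_*+O(\epsilon).\tag{9}$$

It remains to return to the sign matrix. By rotation invariance, replacing $\mathbf z'$ by $\mathbf 1$ changes $f_N$ by $O(N^{-1/2})$. Next we replace the entries of $G$, one at a time, by those of the centered matrix $A-\bar m\mathbf 1\mathbf 1^T/\sqrt N$ (Lindeberg's method).

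The first three derivatives of $\ln Z$ in $G_{lj}$ are at most $C\langle(1+x_j+|u_l|)^6\rangle$. This quantity has bounded moments throughout the replacement, for the following two reasons.

- The weight of row $l$ decreases with $|u_l|$. Hence $\langle|u_l|^k\rangle$ is at most its value in the system without row $l$, and that system is independent of row $l$.
- The marginal of $x_j$ is $\eta$-strongly log-concave. Its logarithmic derivative at $0$ is $\sqrt rz_j-\lambda-\sqrt t\sum_lG_{lj}\langle u_l\rangle_{x_j=0}/v$, and the last averages are independent of column $j$.

The two laws of an entry have the same mean, and their variances differ by $O(N^{-2})$. So the total change of $\mathbb E\ln Z$ is $O(\sqrt N)$. The same derivative bounds, with the Efron–Stein and Gaussian Poincaré inequalities, give $\mathrm{Var}\ln Z=O(N)$. Thus $N^{-1}\ln Z\to f(t,p)$ in probability for the sign matrix too.

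### D. Zero-temperature limit

We take $t=1-\epsilon$ and $p=p(t)$ in the sign model. The constants below do not depend on $\epsilon$, which is sent to zero after $N\to\infty$.

Because $f$ is differentiable in $\lambda$ and $v$, Chernoff's bound shows that $\bar x=\sum_jx_j/N$ and $|u|^2/N$ concentrate under the Gibbs measure. Their limits are $-f_\lambda=1$ and $\alpha v+2v^2f_v=O(\epsilon)$. Moreover

$$u=\sqrt{1-\epsilon}\,(Ax-m\bar x\mathbf 1)+\sqrt{m^2+\epsilon q_*}\,\mathbf 1 .$$

Most of $Z$ therefore comes from the region $\Omega=\{x\ge0:|\bar x-1|\le\epsilon,\ |Ax|\le C\sqrt{\epsilon N}\}$.

On $\Omega$ we have $|x|\le C\sqrt N$ by (6). The integrand of (7) then equals $e^{-\lambda_*N+O(\sqrt\epsilon N)}\psi(Ax)$, where $\psi$ is a Gaussian probability density with at least half of its mass in $|y|\le C\sqrt{\epsilon N}$. Equation (9) now gives, whp,

$$\int_\Omega\psi(Ax)\,dx=e^{N(s+O(\sqrt\epsilon))}.\tag{10}$$

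In particular, $g(y_0)\ge e^{N(s-1)}$ for some $|y_0|\le C\sqrt{\epsilon N}$.

We next show that $0$ lies well inside the support of $g$. A ball of radius $C\sqrt N$ in any dimension up to $N$ has volume $e^{O(N)}$ at most. So (5) and (6) give $g(y)\le C^N$ for $|y|\le\sqrt N$. They also show that points with at least $\delta N$ coordinates below $c_0$ contribute at most $C^Nc_0^{\delta N}$ to $g(y_0)$. For a small constant $c_0$, there is thus an $x^0\in\Sigma$ with $Ax^0=y_0$ whose coordinates are at least $c_0$ outside a set $J$ of size $|J|\le\delta N$.

By (5), for every unit vector $\theta$, at least $\delta N$ coordinates of $A_{J^c}^T\theta$ exceed $c/\sqrt N$ in modulus. Hence $\|A_{J^c}^T\theta\|_1\ge c\sqrt N$. By duality, $A_{J^c}[-c_0,c_0]^{J^c}$ contains a ball about $0$ of radius $c\sqrt N$.

Add a small multiple of $\mathbf 1$ to $x^0$, correct the image using the coordinates in $J^c$, and divide by three. For small $\epsilon$ this proves:

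$$\text{for every }|y|\le c\sqrt N\text{ there is an }x\text{ with }Ax=y\text{ and }x+[-c,c]^N\subset\Sigma.\tag{11}$$

Central sections of the unit cube have volume at least one [24], so $g\ge C^{-N}$ on this ball. The concave function $\ln g$ is therefore $O(N)$ there. On the ball of half the radius, it follows that

$$|\ln g(y)-\ln g(y')|\le C\sqrt N\,|y-y'|.\tag{12}$$

The left side of (10) is the integral over $|y|\le C\sqrt{\epsilon N}$ of $\psi(y)$ times

$$(1+\epsilon)^{N-P}g\Big(\frac y{1+\epsilon}\Big)-(1-\epsilon)^{N-P}g\Big(\frac y{1-\epsilon}\Big).$$

By (12), the second term is at most half the first, and the first is $g(0)e^{O(\sqrt\epsilon N)}$. Letting $\epsilon\to0$ we obtain

$$N^{-1}\ln g(0)\to s\quad\text{in probability.}\tag{13}$$

This also shows that $s$ does not depend on the solution of (2).

We shall need the following stability of the volume. For $d=N^{-c}$, with any fixed $c>0$,

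$$\mathrm{vol}\big(\ker A\cap(\Sigma+d\sqrt NB)\big)\preceq\mathrm{vol}(\ker A\cap\Sigma).\tag{14}$$

To prove it, write a point of the left-hand set as $x=x^++\xi$, with $x^+\in\Sigma$ and $|\xi|\le d\sqrt N$. Round the entries of $\xi$ toward zero to multiples of $\sqrt d$. The result $\xi'$ has at most $dN$ nonzero entries, so it takes $\preceq1$ values. The point $x-\xi'+\sqrt d\,\mathbf 1$ lies in $(1+2\sqrt d)\Sigma$. Its image under $A$ depends only on $\xi'$ and has norm $O(\sqrt{dN})$. Applying (12) for each $\xi'$ gives (14).

## III. Number of integer instances

Fix $\rho>0$, put $R=\rho L$, and define

$$\Lambda=\mathbb Z^N\cap\ker S,\qquad K(r)=\ker S\cap(R\Sigma+rB),\qquad K=K(0),\qquad D=2^{1-P}\sqrt{\det SS^T}.$$

The power of two accounts for the fact that all entries of $Sa$ have the same parity. Equation (13) gives

$$\frac{\mathrm{vol}\,K}{D}=2^{P-1}\rho^{N-P}g(0)=\exp\Big\{N\Big[(1-\alpha)\ln\frac\rho{\rho_c}+o(1)\Big]\Big\}.\tag{15}$$

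We must show that this ratio counts the integer instances.

Averaging over all of $S$ would lose the quenched volume, so we average over only a vanishing fraction of its entries. Write $L=N^{\gamma+o(1)}$, where $\gamma=\alpha/[2(1-\alpha)]<1/2$, and set

$$\iota=\tfrac1{10}\min\{\gamma,\tfrac12-\gamma\},\qquad\nu=N^{-\iota},\qquad\ell=\nu^{1/3}L\sqrt N .$$

Let $S'$ have the law of $S$, and generate $S$ by resampling each entry of $S'$ with probability $\nu$. Primes will mark objects built from $S'$.

By Ref. [22], $\|S-S'\|\le\sqrt{\nu N}\ln N$ whp. Together with (5), this implies $D\preceq D'\preceq D$. It also implies that orthogonal projection from either kernel to the other moves a point $x$ by at most $C\sqrt\nu\ln N\,|x|$, and changes volumes by a factor $\preceq1$. With (6) and (14) we get

$$\mathrm{vol}\,K'(3\ell)\preceq\mathrm{vol}\,K(4\ell)\preceq\mathrm{vol}\,K .\tag{16}$$

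### A. Local limit estimate

For a nonzero integer vector $a$, let $J=\{j:|a_j|>N^{\iota-1/2}|a|\}$, so that $|J|\le N^{1-2\iota}$. Put $n_0=N/\ln^2N$. We call $a$ *regular* if $|a_{J^c}|\ge c|a|$ and if, for each prime, at least $n_0$ entries of $a$ are not divisible by it. As usual, $a$ is *primitive* if its entries have no common divisor.

Whp, every primitive $a\in\Lambda$ with $|a|\le N$ is regular. The first condition follows from (6), because $\|a_J\|_1\le N^{1/2-\iota}|a|$.

For the second condition it suffices to consider primes $p\le N$. If $Sa=0$, the integer vector $\frac12(S+\mathbf 1\mathbf 1^T)a$ has equal entries. For a fixed nonzero residue vector $a\bmod p$, its entries agree modulo $p$ with probability at most $p(2/3)^P$. Only $e^{o(N)}$ residue vectors have fewer than $n_0$ nonzero entries, so a union bound applies.

Now fix a regular $a$ with $|a|\le C_1L\sqrt N$, where $C_1$ is any constant. Condition on $S'$ and on the columns $S_J$. Put $\tau^2=2\nu|a_{J^c}|^2$ and $\xi=\mathbb E[Sa\mid S',S_J]/\tau$. We claim that

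$$\Pr(Sa=0\mid S',S_J)\le\prod_{l=1}^P\frac2\tau\big[\varphi_1(\xi_l)+C\nu\big].\tag{17}$$

The rows are conditionally independent. Each $(Sa)_l$ has variance $\tau^2(1+O(\nu))$ and takes values in a coset of $2\mathbb Z$. Let $w=\max_{j\notin J}|a_j|$. Then $w\le CN^\iota L$, and the Lyapunov ratio is $O(w/\tau)=O(\nu)$.

Write $\|x\|$ for the distance from a real number $x$ to $\mathbb Z$. The characteristic function at $\pi\omega$ has modulus at most

$$\exp\Big(-c\nu\sum_{j\notin J}\|\omega a_j\|^2\Big).$$

Apply Fourier inversion over $|\omega|\le1/2$. On $|\omega|\le1/(3w)$, this bound and the usual Berry–Esseen estimate for characteristic functions [25] give $2\varphi_1(\xi_l)/\tau+O(\nu/\tau)$.

For any other $\omega$, at least $n_0/3$ indices $j\notin J$ satisfy $\|\omega a_j\|>1/(3w)$. Suppose not. For the remaining indices outside $J$, choose integers $n_j$ with $|\omega a_j-n_j|\le1/(3w)$. Then $|n_ia_j-n_ja_i|\le2/3$, so these integers vanish. All the ratios $n_j/a_j$ with $a_j\ne0$ therefore equal one reduced fraction. Its denominator divides all but fewer than $n_0$ entries of $a$, so by regularity the denominator is $1$. This forces $|\omega|\le1/(3w)$, a contradiction.

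These frequencies thus contribute at most $\exp(-c\nu n_0/w^2)\le\exp(-N^\iota)$. It is here that $\gamma<1/2$ is used. This proves (17).

In particular, $\Pr(Sa=0)\le(C/\sqrt\nu|a|)^P$. A regular vector has $|a|\ge\sqrt{n_0}$, and at most $[C(1+r)]^N$ integer vectors satisfy $|a|\le r\sqrt N$. Summing over dyadic $r\le\sqrt L$, the expected number of regular $a\in\Lambda$ with $|a|\le\sqrt{LN}$ is at most

$$e^{o(N\ln N)}L^{(N-P)/2}(\nu N)^{-P/2}\to0 .$$

So whp there are none. Let $\mathcal G$ be the intersection of the high-probability events obtained so far, for both $S$ and $S'$.

### B. Upper bound

For a closed set $E$ depending only on $S'$, let $n(E)$ count the primitive $a\in\Lambda\cap E$ with $|a|\le C_1L\sqrt N$. We show that, uniformly in $E$,

$$\mathbb E\big[1_{\mathcal G}\,n(E)\mid S'\big]\preceq\frac{\mathrm{vol}\big(\ker S'\cap(E+\ell B)\big)}{D'} .\tag{18}$$

Only regular vectors with $|a|>\sqrt{LN}$ contribute. Classify them by $J$, $a_J$, $|a_{J^c}|^2$ and $\sum_{j\notin J}a_j$. There are $\preceq1$ classes. Fix one class and condition also on $S_J$. Then $\tau$ is constant, and $\xi=(1-\nu)S'a/\tau+\text{const}$.

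On $\mathcal G$, the equation $Sa=0$ implies

$$|\xi|\le\sqrt N\ln N,\qquad|S'a|\le\sqrt{\nu N}\ln N\,|a| .$$

We therefore sum (17) over only those $a$ that satisfy these two bounds.

The function $\ln(\varphi_1+C\nu)$ is $C/\nu$-Lipschitz. Moving $a$ within its unit cube changes $\xi$ by at most $CN/\sqrt{\nu L}$ in $\ell^1$ norm, and so changes the product in (17) by a factor $\preceq1$. We may thus replace the sum by an integral over the union of these cubes.

We integrate first over the sections $S'x=y$. Projection onto $\ker S'$ translates each section into $\ker S'\cap(E+\ell B)$. Each section therefore contributes at most the volume of that set divided by $\sqrt{\det S'S'^T}$.

In the remaining integral over $y$ we have $|\xi|\le2\sqrt N\ln N$. Inserting the factor $e^{\nu(4N\ln^2N-|\xi|^2)}\ge1$ bounds that integral by

$$2^P(1-\nu)^{-P}e^{4\nu N\ln^2N}(1+C\sqrt\nu)^P\preceq2^P .$$

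The resulting bound does not involve $S_J$, which proves (18).

Take $E=R\Sigma$. By (6), every point of $K$ has norm at most $C_1L\sqrt N$ for a suitable $C_1$. Every positive solution is one of at most $R$ multiples of a primitive one. Markov's inequality, (16) and (18) then give, whp,

$$\mathcal N(R)\preceq\mathrm{vol}\,K/D .\tag{19}$$

For $\rho<\rho_c$ the right side is exponentially small by (15), so $\mathcal N(R)=0$. For $\rho>\rho_c$ we have the upper bound in (4).

### C. Pairs of instances

From now on $\rho>\rho_c$, so that $\mathrm{vol}\,K\ge D$ whp. Let $\sigma$ be the power of two in $[\sqrt L,2\sqrt L)$. On $\ker S$, let $F_0$ be the uniform probability density on $K$, and define

$$F=F_0*\varphi_{\sigma^2},\qquad W(a)=\int F(b)F(b+a)\,db .$$

We claim that whp

$$D\sum_{a\in\Lambda}W(a)\preceq1 .\tag{20}$$

The function $W$ is the autocorrelation of $F_0$ convolved with $\varphi_{2\sigma^2}$. The part of this Gaussian outside $\ell B$ contributes at most $D(C\sigma)^Ne^{-\ell^2/8\sigma^2}=o(1)$ to (20).

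The remaining part, $W_1$, is even and log-concave. It is supported in $|a|\le C_1L\sqrt N$, after enlarging $C_1$, and $W_1(0)\le1/\mathrm{vol}\,K\le1/D$. Since $W_1$ decreases along rays, we may restrict the sum to primitive $a$ at the cost of a polynomial factor.

Projecting $b$ onto $\ker S'$ gives

$$(\mathrm{vol}\,K)^2\,W_1(a)\le\mathrm{vol}\{b\in K:b+a\in R\Sigma+\ell B\}\preceq\mathrm{vol}\{b'\in K'(\ell):b'+a\in R\Sigma+2\ell B\}.$$

The sum of the last expression over primitive $a$ is at most

$$\int_{K'(\ell)}n(R\Sigma+2\ell B-b')\,db' .$$

Apply (18) for each $b'$, and then Markov's inequality. Whp this integral is $\preceq[\mathrm{vol}\,K'(3\ell)]^2/D'$. Equation (16) completes the proof of (20).

### D. Lower bound

Estimate (20) says that the lattice points are well spread, but it still allows a subexponential loss. We remove that loss with a few reserved columns. The use of extra random generators to complete a covering goes back to Rogers [26], and Gaussian smoothing of lattices is used as in Ref. [27].

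**Reserved columns.** Let $k=\lfloor N/\ln^3N\rfloor$. For each $t=1,2,4,\dots,\sigma$, reserve $k$ triples of columns. Each triple receives the instance entries $(t,t,2t)$ or $(t,2t,t)$, according to a fair coin.

Only $O(N/\ln^2N)$ columns are reserved. Removing them changes $L$ by a factor $1+o(1)$, and changes $P/N$ and $m$ by $o(1)$. All the preceding results thus apply to the remaining matrix, which we again call $S$, with $N$ columns. We condition on it.

We must now solve $Sa=y$, where $-y$ is the contribution of the reserved columns. Write $y=Y+Y'$, where $Y$ comes from the first column of each triple and does not depend on the coins.

The mean $\bar y$ of $y$ over the reserved columns is also independent of the coins, and $|\bar y|\le C\sigma N$. Put $b_0=L/\ln N$. Rescaling (11) gives a real vector $u$ with

$$Su=\bar y,\qquad u\ge b_0\mathbf 1,\qquad\textstyle\sum_ju_j\le Cb_0N .$$

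Let $\pi$ be the orthogonal projection onto $\ker S$. We study the weighted number of solutions

$$X=D\ \mathbb E_{\rm coins}\sum_{a\in\mathbb Z^N:\,Sa=y}F\big(\pi(a-u)\big).\tag{21}$$

**Fourier expansion.** Let $\Gamma\subset\mathbb Z^P$ consist of the vectors whose entries all have the same parity. It has covolume $2^{P-1}$, and its dual is $\Gamma^*=\{\theta\in\frac12\mathbb Z^P:\sum_l\theta_l\in\mathbb Z\}$. A *frequency* is a pair $(w,\theta)\in\ker S\times\mathbb R^P/\Gamma^*$ with $w+S^T\theta\in\mathbb Z^N$. For $y\in\Gamma$,

$$D\sum_{a\in\mathbb Z^N:\,Sa=y}F(\pi a)=\sum_{(w,\theta)}\hat F(w)\,e^{-2\pi i\theta\cdot y}.\tag{22}$$

To see this, apply Poisson summation to $F(\pi a)\chi(Sa-y)$, where $\chi$ is a smooth bump with $\chi(0)=1$ that vanishes on $\Gamma\setminus\{0\}$. The sum of $\hat\chi$ over any coset of $\Gamma^*$ is $2^{P-1}$, which gives (22).

The same identity for $W$ at $y=0$ turns (20) into

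$$\sum_{(w,\theta)}|\hat F(w)|^2\preceq1 .\tag{23}$$

We also have $\hat F(0)=1$ and $|\hat F(w)|\le e^{-2\pi^2\sigma^2|w|^2}$.

Define

$$w_0=\frac{\sqrt N\ln N}{\sigma},\qquad Q(\theta)=\sum_l\min\{1,\sigma^2\|2\theta_l\|^2\}.$$

Doubling shows that $\sum_t\sum_l\|2t\theta_l\|^2\ge Q(\theta)/16$. Hence, over the reserved columns,

$$\big|\mathbb E\,e^{2\pi i\theta\cdot Y}\big|\le e^{-ckQ(\theta)} .\tag{24}$$

This remains true for any independent signs that take each value with probability at least $1/4$.

We need three estimates on the frequencies.

(a) *The sum of $|\hat F(w)|$ over $|w|>w_0$ is $o(1)$.* Choose representatives $\theta\in[0,1]^P$. The integer vector $w+S^T\theta$ determines the frequency, so at most $[C(N+r)]^N$ frequencies have $|w|\le r$. The Gaussian factor is at most $e^{-cN\ln^2N}$ at $r=w_0$, and it dominates this count for all larger $r$.

(b) *The sum of $|\hat F(w)|$ over the nonzero frequencies with $|w|\le w_0$ and $Q<1$ is $o(1)$.* Such a $\theta$ is within $1/\sigma$ of a point $\theta^0\in\frac12\mathbb Z^P$. If $\theta^0\notin\Gamma^*$, every entry of $S^T\theta^0$ is half an odd integer. That is impossible, because $w_0+\|S\|/\sigma=o(\sqrt N)$.

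We may therefore take $|\theta|\le1/\sigma$. The integer vector $n=w+S^T\theta$ then has $o(N)$ nonzero entries. Applying (5) off its support gives $|w|\ge c\sqrt N|\theta|$, and so $|w|\ge c|n|$. The sum is at most $\sum_{n\ne0}e^{-c\sigma^2|n|^2}=o(1)$.

(c) *Among the frequencies with $|w|\le2w_0$, the number with $Q\le\ln^5N$ is $\preceq1$, and the sum of $e^{-ckQ}$ over those with $Q\ge1$ is $o(1)$.* Suppose $Q\le\ln^5N$. Modulo $\frac12\mathbb Z^P$, the vector $\theta$ has at most $\ln^5N$ exceptional coordinates, and the rest has norm at most $\ln^3N/\sigma$. Round the exceptional coordinates to multiples of $1/N$, and recall that $\Gamma^*$ has index two in $\frac12\mathbb Z^P$.

It follows that $w+S^T\theta$ lies within $N^{1/2-c}$ of one of $e^{O(\ln^6N)}$ points. Each such ball contains $\preceq1$ integer points, because all but $O(N^{1-2c})$ coordinates must equal the integer nearest to the center. This proves the count. The sum is then at most $e^{N^{1-c}-ck}+e^{CN\ln N-ck\ln^5N}=o(1)$.

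**Convergence of $X$.** Expand (21) by (22). The shift $u$ contributes only phases. The zero frequency gives $1$, and the frequencies in (a) and (b) give $o(1)$. Let $X_1$ be the remainder, which runs over $|w|\le w_0$ and $Q\ge1$.

Each term of $X_1$ carries the factor $\omega(\theta)=\mathbb E_{\rm coins}e^{-2\pi i\theta\cdot Y'}$. A triple with last two columns $s',s''$ contributes $\cos^2[\pi t\theta\cdot(s'-s'')]$ to $|\omega|^2$. For $Q\ge1$ we therefore have

$$\mathbb E|\omega(\theta)|^2\le\prod_t\Big[\tfrac12+\tfrac12e^{-c\sum_l\|2t\theta_l\|^2}\Big]^k\le e^{-c'k}.$$

Average $|X_1|^2$ first over $Y$. This gives a quadratic form with matrix $\mathbb Ee^{2\pi i(\theta-\theta')\cdot Y}$. Differences of frequencies are frequencies, here with $|w|\le2w_0$. By (24) and (c), the absolute row sums of the matrix are $\preceq1$, and so is its norm. With (23) we obtain

$$\mathbb E|X_1|^2\preceq e^{-c'k}\sum|\hat F(w)|^2\preceq e^{-c'k}.$$

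Since $k=\lfloor N/\ln^3N\rfloor$, this tends to zero. Thus $X\to1$ in probability.

**Positivity.** Write $F(\pi(a-u))=\int F_0(b)\varphi_{\sigma^2}(\xi)\,db$, where $\xi=\pi(a-u)-b$. Then

$$a-u-b=\xi+S^+(y-\bar y),\qquad S^+=S^T(SS^T)^{-1},\qquad\|S^+\|\le C/\sqrt N .$$

If $\|a-u-b\|_\infty<b_0$, then $a$ is positive and its mean is at most $R+Cb_0$. We show that the other pairs $(a,b)$ carry negligible weight.

For $\phi=\pm e_j/\sigma$, with $e_j$ a coordinate vector, let $X_\phi$ be (21) with the factor $e^{\phi\cdot(a-u-b)}$ inserted under the integral. This factor has two parts.

- The part $e^{\phi\cdot\xi}$ translates the Gaussian and multiplies it by at most $e^{1/2}$.
- The part $e^{\phi\cdot S^+(y-\bar y)}$ tilts each reserved sign independently, by a field of order $N^{-1/2}$. Its expectation is at most $e^{Ck/N}$ by Hoeffding's lemma, since the squares of the reserved instance entries add up to $O(k\sigma^2)$.

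Estimate (24) holds under the tilted law. Expanding by (22) and using (a), (b) and (c) therefore gives $\mathbb EX_\phi\le C$. The pairs with $\|a-u-b\|_\infty\ge b_0$ contribute at most $e^{-b_0/\sigma}\sum_\phi X_\phi$ to $X$. This has expectation $O(Ne^{-b_0/\sigma})=o(1)$.

Whp, then, positive solutions carry weight at least $1/2$ in $X$. Each of them carries at most $D/\mathrm{vol}\,K$, because $F\le1/\mathrm{vol}\,K$. Together with their reserved entries, they form at least $\mathrm{vol}\,K/(2D)$ distinct positive integer solutions of the original system, all of mean at most $(1+o(1))R$.

Apply this with any $\rho'\in(\rho_c,\rho)$ in place of $\rho$, use (15), and let $\rho'\uparrow\rho$. This gives the lower bound in (4) and completes the proof of the theorem.

## IV. Conclusion

The theorem determines the capacity of the instance space at finite precision. Present independent random partitions one after another. Let $P_\kappa$ be the largest $P$ such that the first $P$ of them are perfect for some positive integer instance of mean at most $N^\kappa$, where $\kappa>0$. Put $\alpha_\kappa=2\kappa/(1+2\kappa)$. Comparing $L$ with $N^\kappa$ and using monotonicity in $P$ gives

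$$P_\kappa/N\to\min\{\alpha_c,\alpha_\kappa\}\quad\text{in probability.}$$

The sharp constant yields the next term whenever $\alpha_\kappa<\alpha_c$. If $P/N=\alpha_\kappa+x/\ln N$, then $N^\kappa/L\to\exp\{-x/[2(1-\alpha_\kappa)^2]\}$. Equating this limit to $\rho_c$ gives, in probability,

$$\frac{P_\kappa}N=\alpha_\kappa+\frac{2(1-\alpha_\kappa)(s+\alpha_\kappa\ln2)+o(1)}{\ln N},$$

where $s$ is evaluated at $\alpha_\kappa$.

The capacity found by Ferreira and Fontanari is thus the plateau of this curve. For balanced partitions the plateau $1/2$ is reached exactly at $\kappa=1/2$, that is, with about $\frac12\log_2N$ bits per entry. At lower precision the capacity is limited by integrality, and the threshold lies where the entropy (4) vanishes.

The proof is not algorithmic, and it does not describe the window around $\rho=\rho_c$. It also measures an instance by its mean, as in Ref. [3]. A bound on the largest entry would require the entropy of a different polytope.
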